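\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Baseband criterion for rogue waves]{Baseband criterion for rogue waves of the vector nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the baseband criterion of Baronio {\em et al.} for the vector nonlinear Schr\"odinger equation and for the long-wave--short-wave resonance system: a plane wave carries a rogue wave if and only if it is modulationally unstable in the long-wave limit. Here a rogue wave is any nontrivial solution which approaches the plane wave, in a phase-modulated $L^1$ distance, along two sequences of times tending to $+\infty$ and $-\infty$. We assume neither a formula for the solution, nor a rate of convergence, nor any property of the scattering data. The result holds for the focusing and defocusing equations with any number of components, for all signs with two components, and for generic plane waves otherwise. For non-integrable couplings, we prove that baseband instability is necessary for rogue waves with regular algebraic decay.
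\end{abstract}

\maketitle

\section{Introduction}

Coupled nonlinear Schr\"odinger (NLS) equations govern the envelopes of interacting wave trains in optical fibers, atomic condensates, and crossing seas. Their plane waves can be modulationally unstable even if the nonlinearity is defocusing \cite{FMMW}. Some of the unstable plane waves carry rogue waves, that is, solutions localized in both space and time like Peregrine's solution of the scalar equation \cite{Peregrine}. On other unstable plane waves no such solution has been found.

We write the equations in the form
\begin{equation}\label{sch}
i\partial_t q_j+\tfrac12\partial_x^2 q_j+uq_j=0,\qquad j=1,\dots,N,
\end{equation}
with $x,t\in\R$ and a real potential $u$. Two integrable systems are obtained as follows:
\begin{itemize}
\item the vector NLS equation (VNLS) \cite{Manakov},
\begin{equation}\label{vnls}
u=\sum_{j=1}^N\sigma_j|q_j|^2,\qquad \sigma_j=\pm1,
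\end{equation}
which is focusing if all $\sigma_j=1$ and defocusing if all $\sigma_j=-1$;
\item the long-wave--short-wave resonance system (LWSW) \cite{YO},
\begin{equation}\label{lwsw}
N=1,\qquad u_t+(|q|^2)_x=0,
\end{equation}
for which we omit the index $j$.
\end{itemize}
Both systems have the plane-wave solutions
\begin{equation}\label{pw}
q_j^0=a_je^{i(k_jx-\omega_jt)},\qquad u=u_0,\qquad \omega_j=\tfrac12k_j^2-u_0,
\end{equation}
where $u_0=\sum\sigma_ja_j^2$ for VNLS and $u_0\in\R$ is free for LWSW. Throughout, the amplitudes $a_j$ are positive and the wavenumbers $k_j$ are distinct. Let $\gamma(\kappa)$ be the linear growth rate of perturbations with wavenumber $\kappa$. The instability is of {\em baseband} type if $\gamma(\kappa)/|\kappa|$ has a positive limit as $\kappa\to0$. Any other instability is said to be of {\em passband} type.

Baronio {\em et al.} proposed in \cite{B14} that rogue waves exist if and only if baseband instability is present. The criterion was tested in \cite{B15} on three integrable models, where it was also conjectured for other models, integrable or not. The two models of \cite{B15} which exhibit passband instability are the defocusing VNLS and LWSW. The support for the criterion consists of simulations and of explicit rational solutions \cite{B14,CGS}, whose range of existence agrees with the baseband region. This agreement was extended to more components and other equations in \cite{Chen22,LZ,QLZ}. The unstable bands of the two-component equation were classified by means of the Lax pair in \cite{DLS}, and the baseband region was described through the dispersionless system in \cite{AB}. Coherently coupled systems admit a third type of instability \cite{LSM}, which does not occur here.

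These works establish that baseband instability is sufficient. In the other direction, they show that a particular construction fails outside the baseband region. To our knowledge, the existence of other rogue waves in that region has not been excluded. There are two obstacles. First, a plane wave with passband instability has exponentially growing and decaying modes, which generate homoclinic orbits in the periodic setting \cite{WF}. Hence the claim is not a consequence of stability. Second, it is not enough to show that the scattering data are trivial, because the scattering data of Peregrine's solution are already those of the background \cite{BM}.

The aim of this paper is to prove necessity. Theorems \ref{t-vnls} and \ref{t-lwsw} state that, without baseband instability, the plane wave is the only solution of VNLS or LWSW which approaches the plane wave in both time directions. For VNLS with mixed signs and $N\ge3$ we exclude certain degenerate plane waves. Theorem \ref{t-nonint} treats arbitrary nonlinear couplings, for a narrower class of solutions which contains the usual rational ones.

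The proof for the integrable systems takes place on the spectral curve of the plane wave, which is a sphere. We show that the eigenfunctions of the Lax system at a rogue wave are holomorphic on this sphere outside a finite set, where they may have essential singularities. Without baseband instability all branch points are real. A positivity property of the squared eigenfunctions then removes the singularities, and Liouville's theorem applies. We borrow the integral equations from Beals and Coifman \cite{BC} and the use of exterior products from \cite{BDT}. Herglotz functions play a similar role in Borg-type theorems, see \cite{CG}.

Section \ref{s-prelim} contains the Lax systems and the definition of a rogue wave. The plane wave is analyzed in Section \ref{s-background}, and the eigenfunctions at a rogue wave in Section \ref{s-eigen}. The criterion is proved for VNLS in Section \ref{s-vnls} and for LWSW in Section \ref{s-lwsw}. Section \ref{s-nonint} deals with non-integrable couplings, and Section \ref{s-concl} lists open questions.

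\section{Preliminaries}\label{s-prelim}

We consider global solutions such that
\begin{equation}\label{class}
q-q^0\in C(\R,H^2(\R)),\qquad u-u_0\in C(\R,H^1(\R)).
\end{equation}
For VNLS the second condition follows from the first. The functions $q-q^0$, $q_x-q^0_x$, and $u-u_0$ tend to zero as $|x|\to\infty$, locally uniformly in $t$.

\subsection{Lax system}

Each system is equivalent to the compatibility condition $U_t-V_x+i[U,V]=0$ of a Lax system
\begin{equation}\label{lax}
\Psi_x=iU(\lambda)\Psi,\qquad \Psi_t=iV(\lambda)\Psi,\qquad \Psi\in\mathbb C^L.
\end{equation}
For VNLS, we take $L=N+1$, $S=\diag(\sigma_j)$, and
\[
U=\begin{pmatrix}\lambda&q^TS\\ \bar q&0\end{pmatrix},\quad
V=-\frac12U^2+\begin{pmatrix}u&\frac i2q_x^TS\\-\frac i2\bar q_x&0\end{pmatrix},\quad
J=\begin{pmatrix}1&0\\0&S\end{pmatrix}.
\]
For LWSW, we take $L=3$ and
\[
U=\begin{pmatrix}0&1&0\\2(\lambda+u)&0&2q\\ \bar q&0&0\end{pmatrix},\quad
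V=\begin{pmatrix}-\lambda&0&-q\\-|q|^2&-\lambda&iq_x\\-\frac i2\bar q_x&-\frac12\bar q&0\end{pmatrix},\quad
J=\begin{pmatrix}0&\frac12&0\\ \frac12&0&0\\0&0&1\end{pmatrix}.
\]
These are the forms of the Lax pairs that come from symmetry constraints of the KP hierarchy \cite{KSS}.

The system (\ref{lax}) has a fundamental matrix $Y(x,t,\lambda)$ which is entire in $\lambda$. Indeed, we solve the $t$-equation at $x=0$ and then the $x$-equation. Since $U$ is $C^1$ in $t$ with values in $L^1_{\rm loc}$, the defect $Y_t-iVY$ is well defined. It solves the $x$-equation and vanishes at $x=0$, so it is zero.

In both cases $JU(\lambda)-\lambda\diag(1,0,\dots,0)$ is Hermitian and independent of $\lambda$. If $\Psi$ and $\tilde\Psi$ solve (\ref{lax}) for $\lambda$ and $\tilde\lambda$, it follows that
\begin{equation}\label{green}
\partial_x(\tilde\Psi^*J\Psi)=i\big(\lambda-\overline{\tilde\lambda}\big)\,\overline{\tilde\Psi_1}\,\Psi_1 .
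\end{equation}

\subsection{Rogue waves}

The phase of Peregrine's solution converges only like $1/|x|$. We therefore measure the distance to the plane wave modulo a modulation of the phases, in the spirit of \cite{JNRZ}. For VNLS we set
\begin{equation}\label{dist}
d(t):=\inf_{\theta}\sum_{j=1}^N\Big(\|q_j(\cdot,t)e^{-i\theta_j}-a_j\|_{L^1}+\|\theta_j'-k_j\|_{L^1}\Big)\in[0,\infty],
\end{equation}
where $\theta\in C^1(\R,\R^N)$. For LWSW we add the term $\|u(\cdot,t)-u_0\|_{L^1}$.

\begin{definition}\label{def}
A rogue wave is a solution in the class (\ref{class}), different from the plane wave (\ref{pw}), such that
\[
\liminf_{t\to-\infty}d(t)=\liminf_{t\to+\infty}d(t)=0.
\]
\end{definition}

\begin{remark}\label{r-decay}
Put $r=(x^2+t^2)^{1/2}$. Suppose that, outside a disc, the quantities $|q_j|-a_j$, $\partial_x\arg q_j-k_j$, and $u-u_0$ are $\mathcal O(r^{-1-\varepsilon})$ for some $\varepsilon>0$. The choice $\theta_j=\arg q_j$ then gives $d(t)=\mathcal O(|t|^{-\varepsilon})$. Definition \ref{def} is weaker: it requires no rate, and it allows $d(t)=\infty$ away from a sequence of times.
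\end{remark}

\section{Plane-wave background}\label{s-background}

\subsection{Solutions of the Lax system}

Introduce the rational function $\Lambda$ of degree $L$ and the vector $e$ by
\begin{align*}
\text{VNLS:}&\quad \Lambda(z)=z-\sum_{j=1}^N\frac{\sigma_ja_j^2}{z-k_j},& e(z)&=\Big(1,\frac{a_1}{z-k_1},\dots,\frac{a_N}{z-k_N}\Big)^T,\\
\text{LWSW:}&\quad \Lambda(z)=\frac{z^2}2-u_0-\frac{a^2}{z-k},& e(z)&=\Big(1,z,\frac a{z-k}\Big)^T.
\end{align*}
Let $A(\lambda)$ be the matrix $U(\lambda)$ evaluated at $q_j=a_j$ and $u=u_0$, with $k_1,\dots,k_N$ added to its last $N$ diagonal entries. A direct computation gives
\begin{equation}\label{orth}
A(\Lambda(z))e(z)=ze(z),\qquad e(z)^TJe(\zeta)=\frac{\Lambda(z)-\Lambda(\zeta)}{z-\zeta}.
\end{equation}
For $\theta\in\R^N$, let $G_\theta$ be the diagonal matrix which multiplies the last $N$ components by $e^{i\theta_j}$ and leaves the others unchanged. The Lax system at the plane wave, with $\lambda=\Lambda(z)$, has the solution
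\[
\Psi^0(x,t,z)=e^{i(zx-\Omega(z)t)}G_{\theta^0}^{-1}e(z),\qquad \Omega(z)=\tfrac12z^2-u_0,\qquad \theta^0_j=k_jx-\omega_jt.
\]

We call $\lambda\in\mathbb C$ {\em regular} if the roots $z_1,\dots,z_L$ of $\Lambda(z)=\lambda$ are distinct. Otherwise $\lambda$ is a {\em critical value}, that is, the image of a zero of $\Lambda'$. The set
\[
\mathcal Z:=\{z\in\mathbb C\setminus\{k_1,\dots,k_N\}:\ \Lambda(z)\text{ is regular}\}
\]
has finite complement and is invariant under complex conjugation.

\subsection{Modulational instability}

We linearize with $q_j=q_j^0(1+v_j)$ and take $\Re v_j$ and $\Im v_j$ proportional to $e^{i\kappa(x-ct)}$. Elimination of $\Im v_j$ gives
\[
2\big[(c-k_j)^2-\kappa^2/4\big]\Re v_j+(u-u_0)=0.
\]
The speeds $c$ are therefore the roots of the monic polynomial
\begin{align*}
\text{VNLS:}&\quad \Big(1+\sum_j\frac{\sigma_ja_j^2}{(c-k_j)^2-\kappa^2/4}\Big)\prod_j\big[(c-k_j)^2-\kappa^2/4\big],\\
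\text{LWSW:}&\quad c\big[(c-k)^2-\kappa^2/4\big]+a^2,
\end{align*}
and $\gamma(\kappa)=|\kappa|\max\Im c$. At $\kappa=0$ the roots are the zeros of $\Lambda'$. Continuity of the roots gives the following known characterization.

\begin{lemma}\label{l-baseband}
The plane wave has baseband instability if and only if $\Lambda'$ has a non-real zero.
\end{lemma}

At the threshold of the baseband region, $\Lambda'$ has multiple real zeros. We allow them under the following condition.

\medskip
\noindent{\bf (H)} {\em Every multiple real zero $z_*$ of $\Lambda'$ is double, and the other roots of $\Lambda(z)=\Lambda(z_*)$ are simple.}
\medskip

\begin{lemma}\label{l-H}
Condition {\rm(H)} holds for LWSW. It holds for VNLS if $N\le2$, or if all $\sigma_j$ are equal, or if $\Lambda'$ has only simple zeros.
\end{lemma}

\begin{proof}
A multiple zero $z_*$ of $\Lambda'$ is a root of $\Lambda(z)=\Lambda(z_*)$ of multiplicity at least three. This settles all cases with $L\le3$. If all $\sigma_j$ are equal, then $\Lambda$ takes every real value between any two consecutive poles $k_j$. The equation has $N+1$ roots, at least $N-1$ of which are distinct, and (H) follows. The last case is trivial.
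\end{proof}

\subsection{Rational solutions}

The next result is known \cite{B14,CGS,Chen22,LZ}. We verify it in Appendix \ref{app} in our notation.

\begin{proposition}\label{p-exist}
Assume that $\Lambda'(z_0)=0$ and $\eta:=\Im z_0\neq0$. Put $X=x-z_0t$, $\tau=|X|^2+1/(4\eta^2)$, and $\alpha_j=1/(k_j-z_0)$. Then
\begin{equation}\label{rational}
q_j=q_j^0\left[1+\frac{i(\alpha_j\bar X+\bar\alpha_jX)-|\alpha_j|^2}{\tau}\right],\qquad u=u_0+\partial_x^2\log\tau
\end{equation}
is a rogue wave, with $d(t)=\mathcal O(1/|t|)$.
\end{proposition}

\section{Eigenfunctions at a rogue wave}\label{s-eigen}

In this section we fix a rogue wave of either system. We choose times $t_n$, infinitely many of each sign, and phases $\theta^n$ for which the norms in the definition of $d(t_n)$ are finite and tend to zero. Let $G_n=G_{\theta^n(x)}$. If $\Psi$ solves (\ref{lax}), then $\Phi=G_n\Psi(\cdot,t_n)$ satisfies
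\[
\Phi'=i\big(A(\lambda)+W_n(x)\big)\Phi,\qquad d_n:=\|W_n\|_{L^1}\to0.
\]
The matrix $W_n$ is independent of $\lambda$, and its trace $\sum_j((\theta^n_j)'-k_j)$ is real. All matrix norms are Euclidean operator norms.

The functions $\theta^n_j-k_jx$ have limits as $x\to\pm\infty$. Hence so do $q_j^0e^{-i\theta_j^n}$ and $q_je^{-i\theta^n_j}$ at $t=t_n$. These limits coincide, and they equal $a_j$ by integrability. Consequently,
\begin{equation}\label{gauge}
G_n\Psi^0(x,t_n,z)=e^{i(zx-\Omega(z)t_n)}\big(e(z)+o(1)\big),\qquad x\to\pm\infty.
\end{equation}

For regular $\lambda$, we put
\[
T=[e(z_1),\dots,e(z_L)],\quad Z=\diag(z_l),\quad B_n=T^{-1}W_nT,\quad\beta_n=\|B_n\|_{L^1}.
\]
Then $\beta_n\to0$, locally uniformly in $\lambda$, and $f=T^{-1}\Phi$ solves
\begin{equation}\label{diag}
f'=i(Z+B_n)f.
\end{equation}

\subsection{Construction of the eigenfunctions}

We begin with a version of Levinson's theorem.

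\begin{lemma}\label{l-lev}
Let $y\in\R$ and $\mathcal I=\{l:\Im z_l=y\}$. If $f$ solves (\ref{diag}) and $e^{yx}f$ is bounded, then as $x\to\pm\infty$,
\[
e^{-iz_lx}f_l\to c_l^\pm\quad(l\in\mathcal I),\qquad e^{yx}f_l\to0\quad(l\notin\mathcal I)
\]
for some $c^\pm\in\mathbb C^{\mathcal I}$. If $\beta_n\le\frac12$, there is exactly one such solution for each $c^-$, and $|c^+-c^-|\le2\beta_n|c^-|$.
\end{lemma}

\begin{proof}
We have $(e^{-iz_lx}f_l)'=ie^{-iz_lx}(B_nf)_l$. For $l\in\mathcal I$ the right-hand side is integrable, so the limits exist. For $l\notin\mathcal I$, the function $e^{-iz_lx}f_l$ vanishes at one end of the line. With $c_l^\pm:=0$ for $l\notin\mathcal I$, we obtain
\begin{align}
f_l(x)&=c_l^-e^{iz_lx}+i\int_{-\infty}^xe^{iz_l(x-s)}(B_nf)_l(s)\,ds&&\text{if }\Im z_l\ge y,\label{int-}\\
f_l(x)&=c_l^+e^{iz_lx}-i\int_x^\infty e^{iz_l(x-s)}(B_nf)_l(s)\,ds&&\text{if }\Im z_l\le y.\label{int+}
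\end{align}
The decay for $l\notin\mathcal I$ follows by dominated convergence. Now use (\ref{int-}) for $\Im z_l\ge y$ and (\ref{int+}) for $\Im z_l<y$. The resulting integral operator has norm at most $\beta_n$ with respect to $\sup e^{yx}|f(x)|$. For $\beta_n\le\frac12$, this gives existence, uniqueness, and $\sup e^{yx}|f|\le2|c^-|$. The last estimate follows by letting $x\to+\infty$ in (\ref{int-}).
\end{proof}

The next proposition shows that a rogue wave is reflectionless. It is the only place where both time directions are needed.

\begin{proposition}\label{p-eigen}
For each $z\in\mathcal Z$ there is a unique solution $\Psi(z)=\Psi(x,t,z)$ of (\ref{lax}) with $\lambda=\Lambda(z)$ such that, for every $t$,
\begin{equation}\label{asym}
e^{-izx}\big(\Psi(x,t,z)-\Psi^0(x,t,z)\big)\to0\quad\text{as }x\to+\infty\text{ and as }x\to-\infty.
\end{equation}
This solution is holomorphic in $z\in\mathcal Z$.
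\end{proposition}

\begin{proof}
{\em Existence and uniqueness.} Label the roots so that $z_1=z$, and put $y=\Im z$. Fix $n$ with $\beta_n\le\frac12$. By Lemma \ref{l-lev} and (\ref{gauge}), there are a unique solution $\Psi$ of (\ref{lax}) and numbers $s_l$ such that, at $t=t_n$,
\begin{equation}\label{scat}
\Psi=\Psi^0(z_1)+o(e^{-yx})\ \ (x\to-\infty),\qquad
\Psi=\sum_{l\in\mathcal I}s_l\Psi^0(z_l)+o(e^{-yx})\ \ (x\to+\infty).
\end{equation}
The matrix $V$ is bounded and tends to its background value as $|x|\to\infty$, locally uniformly in $t$. Gronwall's inequality for the $t$-equation shows that (\ref{scat}) holds for every $t$, with the same $s_l$.

We apply Lemma \ref{l-lev} at another time $t_p$ with $p$ large. There $c_l^-=\delta_{l1}e^{-i\Omega(z_1)t_p}$ and $c^+_l=s_le^{-i\Omega(z_l)t_p}$, so that
\[
\big|s_le^{i(\Omega(z_1)-\Omega(z_l))t_p}-\delta_{l1}\big|\le2\beta_p .
\]
Letting $p\to\infty$ gives $s_1=1$. For $l\ne1$, the exponential has modulus at least one either for all $t_p\geq0$ or for all $t_p\leq0$. Letting $p\to\infty$ along the times of that sign gives $s_l=0$. This proves (\ref{asym}).

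{\em Holomorphy.} Let $\mathcal D\subset\mathcal Z$ be a small disc on which the roots $z_l(z)$ are holomorphic, with $z_1(z)=z$. Fix $n$ with $\beta_n\le\frac12$ on $\mathcal D$, and put
\[
m(x,z)=e^{-i(zx-\Omega(z)t_n)}T^{-1}G_n\Psi(x,t_n,z).
\]
Call a set of indices $\Pi$ {\em admissible} at $z$ if $\Im z_l\ge\Im z$ for $l\in\Pi$ and $\Im z_l\le\Im z$ for $l\notin\Pi$. By (\ref{int-}), (\ref{int+}), and (\ref{asym}), for every admissible $\Pi$ we have
\begin{equation}\label{bc}
m_l(x)=\delta_{l1}+\begin{cases}
\ \ \,i\int_{-\infty}^xe^{i(z_l-z)(x-s)}(B_nm)_l(s)\,ds,&l\in\Pi,\\[1mm]
-i\int_x^\infty e^{i(z_l-z)(x-s)}(B_nm)_l(s)\,ds,&l\notin\Pi.\end{cases}
\end{equation}
The set of $z\in\mathcal D$ at which a given $\Pi$ is admissible is relatively closed. For fixed $x$, the Neumann series of (\ref{bc}) is continuous on this set and holomorphic in its interior. Finitely many such sets cover $\mathcal D$. Hence $m(x,\cdot)$ is continuous on $\mathcal D$, and it is holomorphic wherever $\Im(z_l(z)-z)\neq0$ for all $l\ne1$.

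None of the functions $z_l(z)-z$ with $l\neq1$ is constant, since otherwise $\Lambda$ would be periodic. The remaining set is therefore locally a finite union of analytic arcs, and Morera's theorem shows that $m(x,\cdot)$ is holomorphic on $\mathcal D$. The same follows for
\begin{equation}\label{transport}
\Psi(x,t,z)=Y(x,t,\lambda)Y(0,t_n,\lambda)^{-1}\Psi(0,t_n,z).
\end{equation}
\end{proof}

\subsection{Growth near the singular points}

The following bound does not require $\beta_n$ to be small.

\begin{lemma}\label{l-wedge}
Let $\lambda$ be regular and let $b_1,\dots,b_L$ be nonzero numbers. Put $T_b=[b_1e(z_1),\dots,b_Le(z_L)]$ and $\beta=\|T_b^{-1}W_nT_b\|_{L^1}$. Then the vectors
\[
M_l(x)=b_le^{-i(z_lx-\Omega(z_l)t_n)}T_b^{-1}G_n\Psi(x,t_n,z_l)
\]
satisfy $|M_l(x)|\le e^{(L+1)\beta}$ for all $x$.
\end{lemma}

\begin{proof}
Order the roots so that $\Im z_1\ge\dots\ge\Im z_L$, and put $B=T_b^{-1}W_nT_b$. The matrix $M=[M_1,\dots,M_L]$ solves $M'=i(Z+B)M-iMZ$ and tends to the identity at both ends. Since $\tr B$ is real, $|\det M|=1$.

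Let $w=M_1\wedge\dots\wedge M_l$. In the equation for $w$, the contribution of $Z$ is diagonal, with entries $i(z_{p_1}+\dots+z_{p_l}-z_1-\dots-z_l)$. These have nonnegative real parts. The contribution of $B$ has norm at most $l|B|$. Thus $(\log|w|)'\ge-l|B|$, and integration from $+\infty$ gives $|w|\le e^{l\beta}$. Similarly, integration from $-\infty$ gives $|\tilde w|\le e^{(L-l+1)\beta}$ for $\tilde w=M_l\wedge\dots\wedge M_L$.

Finally, $|\det M|/|\tilde w|$ is the volume spanned by the projections of $M_1,\dots,M_{l-1}$ orthogonal to $M_l,\dots,M_L$. It does not exceed the volume of their projections orthogonal to $M_l$ alone, which is $|w|/|M_l|$. Hence $|M_l|\le|w||\tilde w|$.
\end{proof}

\begin{lemma}\label{l-growth}
Let $\lambda_*$ be a critical value, and let $\mathfrak m$ be the largest multiplicity of a root of $\Lambda(z)=\lambda_*$. Fix $(x,t)$. For every $\varepsilon>0$,
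\[
|\Psi(x,t,z)|\le C_\varepsilon\exp\big(\varepsilon|\Lambda(z)-\lambda_*|^{-1+1/\mathfrak m}\big)
\]
when $\Lambda(z)\neq\lambda_*$ is close to $\lambda_*$.
\end{lemma}

\begin{proof}
By (\ref{orth}), $T^{-1}=\diag(1/\Lambda'(z_l))\,T^TJ$. As $\lambda\to\lambda_*$, the matrix $T$ stays bounded, and $|\Lambda'(z_l)|\ge C^{-1}|\lambda-\lambda_*|^{1-1/\mathfrak m}$. Hence
\[
\beta_n\le Cd_n|\lambda-\lambda_*|^{-1+1/\mathfrak m}
\]
with $C$ independent of $n$. Choose $n$ with $(L+1)Cd_n\le\varepsilon$. The claim follows from Lemma \ref{l-wedge} with $b_l=1$ and from (\ref{transport}), since $Y$ is entire in $\lambda$.
\end{proof}

\subsection{Squared eigenfunctions}

For the rest of this section, we assume that {\em all zeros of $\Lambda'$ are real}. We fix $(x,t)$ and consider the matrix
\[
Q(z):=\Psi(x,t,z)\Psi(x,t,\bar z)^* .
\]
It is holomorphic on $\mathcal Z$ and satisfies $Q(\bar z)=Q(z)^*$.

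By (\ref{green}), the product $\Psi(\bar z_p)^*J\Psi(z_l)$ is independent of $x$. We evaluate it by means of (\ref{orth}) and (\ref{asym}) at an end of the line where $e^{i(z_l-z_p)x}$ is bounded, and find the value $\delta_{pl}\Lambda'(z_l)$. Therefore the matrices
\[
P(z_l):=Q(z_l)J/\Lambda'(z_l)
\]
are the projections associated with the basis $\Psi(z_1),\dots,\Psi(z_L)$.

If $\Im\lambda>0$, then $\lambda$ is regular and none of the roots is real. Let $P_\pm(\lambda)$ be the sum of the projections $P(z_l)$ with $\pm\Im z_l>0$.

\begin{lemma}\label{l-herglotz}
We have $P_\pm(\lambda)=\mathcal O(1/\Im\lambda)$ on bounded subsets of the upper half-plane. Moreover, $Q$ is integrable on the real axis near every real point other than $k_1,\dots,k_N$.
\end{lemma}

\begin{proof}
The matrix
\[
F(\lambda)=(P_+-P_-)J^{-1}=\sum_l\operatorname{sgn}(\Im z_l)\frac{Q(z_l)}{\Lambda'(z_l)}
\]
is holomorphic for $\Im\lambda>0$. A vector $v_\pm$ in the range of $P_\pm$ is the value of a solution which decays as $x\to\pm\infty$. Integration of (\ref{green}) over a half-line gives $\pm v_\pm^*Jv_\pm\ge0$. For $v=J(v_++v_-)$ we obtain
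\[
\Re(v^*Fv)=v_+^*Jv_+-v_-^*Jv_-\ge0 .
\]
By the Herglotz representation, a holomorphic function with nonnegative real part in the upper half-plane is $\mathcal O(1/\Im\lambda)$ on bounded sets, and the real part of its boundary value is locally integrable. The first claim follows by polarization, since $2P_\pm=I\pm FJ$.

Let $\lambda$ be real and regular. When $\lambda$ moves upwards, a real root $z_l$ moves into the half-plane given by the sign of $\Lambda'(z_l)$. Each pair of conjugate roots contributes an anti-Hermitian matrix to $F(\lambda+i0)$. Thus
\[
\Re\tr F(\lambda+i0)=\sum_{z_l\in\R}\frac{|\Psi(z_l)|^2}{|\Lambda'(z_l)|}.
\]
The substitution $\lambda=\Lambda(z)$ proves the second claim, because the norm of $Q(z)$ equals $|\Psi(z)|^2$ for real $z$.
\end{proof}

We use the following form of the Phragm\'en--Lindel\"of theorem \cite[\S5.62]{Titchmarsh}. Let a function be holomorphic in a closed sector of opening $\pi/\rho$, bounded on its boundary, and $\mathcal O(e^{\varepsilon|\zeta|^\rho})$ for every $\varepsilon>0$. Then it is bounded in the sector.

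\begin{proposition}\label{p-remove}
If all zeros of $\Lambda'$ are real and {\rm(H)} holds, then $Q$ extends holomorphically to $\mathbb C\setminus\{k_1,\dots,k_N\}$.
\end{proposition}

\begin{proof}
Let $\lambda_*$ be a critical value. Let $z_*$ be a root of $\Lambda(z)=\lambda_*$, of multiplicity $\mathfrak m_*$.

{\em Step 1: $z_*$ is not real.} We return to (\ref{bc}) with $\Pi=\{l:\Im z_l\ge\Im z\}$, which is valid for every $n$. The bounded function $\phi=Tm$ satisfies
\[
\phi(x)=e(z)+i\int_\R\Gamma(x-s)W_n(s)\phi(s)\,ds,
\]
where
\[
\Gamma(x)=\sum_{l\in\Pi}e^{i(z_l-z)x}E_l\quad(x>0),\qquad
\Gamma(x)=-\sum_{l\notin\Pi}e^{i(z_l-z)x}E_l\quad(x<0),
\]
and $E_l$ are the spectral projections of $A(\lambda)$.

We claim that $\Gamma$ is bounded uniformly as $z\to z_*$. The non-real roots at $\lambda_*$ are simple, so the corresponding $E_l$ stay bounded. The roots with real limits all belong to $\Pi$ if $\Im z_*<0$, and to its complement if $\Im z_*>0$. Up to sign, their total contribution is
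\[
\frac1{2\pi i}\oint e^{i(\zeta-z)x}(\zeta-A(\lambda))^{-1}d\zeta,
\]
taken over fixed small circles around these limits. The exponential has modulus at most one on these circles for the relevant sign of $x$. This proves the claim.

For one sufficiently large $n$, it follows that $\sup|\phi|\le2|e(z)|$ near $z_*$. By (\ref{transport}), $\Psi$ is bounded near $z_*$. The same applies to $\bar z_*$, so the singularity of $Q$ is removable.

{\em Step 2: $z_*$ is real and $\mathfrak m_*\le2$.} Write the principal part of an entry of $Q$ at $z_*$ as $g(\zeta)$, where $\zeta=1/(z-z_*)$. The function $g$ is entire and $g(0)=0$. Lemmas \ref{l-growth} and \ref{l-herglotz} give
\begin{equation}\label{g}
|g(\zeta)|\le C_\varepsilon e^{\varepsilon|\zeta|^\rho}\ \ \text{for all }\varepsilon>0,\qquad
\int_{\R\setminus[-1,1]}\frac{|g(\zeta)|}{\zeta^2}\,d\zeta<\infty,
\end{equation}
with $\rho=\mathfrak m_*(1-1/\mathfrak m)$. By (H), either $\mathfrak m\le2$, or $\mathfrak m=3$ and $\mathfrak m_*=1$. In both cases $\rho\le1$.

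A primitive $h$ of $g$ obeys the same growth bound and is $\mathcal O(\zeta^2)$ on the real axis. We apply the Phragm\'en--Lindel\"of theorem to $h(\zeta)/(\zeta+i)^2$ in the upper half-plane and to $h(\zeta)/(\zeta-i)^2$ in the lower one. It shows that $h$ is a polynomial of degree at most two. Hence $g$ is a multiple of $\zeta$, and the integral condition in (\ref{g}) forces $g=0$.

{\em Step 3: $\mathfrak m_*=3$.} Now (\ref{g}) holds with $\rho=2$. Let $z=z_*+iy$ with $y$ small, and choose the sign of $y$ so that $\Im\Lambda(z)>0$. Then $\Im\Lambda(z)\ge C^{-1}|y|^3$. The two other roots near $z_*$ are $z_*+iye^{\pm2\pi i/3}(1+o(1))$, and they lie in the half-plane opposite to $z$. The remaining roots have simple limits by (H), so their projections are bounded by Steps 1 and 2.

Thus $P(z)$ differs from $P_+$ or $P_-$ by a bounded matrix. Lemma \ref{l-herglotz} gives
\[
Q(z)=\Lambda'(z)P(z)J^{-1}=\mathcal O(1/|y|).
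\]
The relation $Q(\bar z)=Q(z)^*$ extends this bound to the other sign of $y$. Consequently, $h=\mathcal O(|\zeta|^2)$ on both coordinate axes. The Phragm\'en--Lindel\"of theorem in the four quadrants again gives $g=0$.
\end{proof}

\section{Vector NLS equation (VNLS)}\label{s-vnls}

\begin{theorem}\label{t-vnls}
Consider a plane wave (\ref{pw}) of VNLS which satisfies {\rm(H)}. It carries a rogue wave if and only if it has baseband instability. In particular, this equivalence holds for every plane wave (\ref{pw}) of the focusing or defocusing equation with any $N$, and for every choice of signs if $N=2$.
\end{theorem}

\begin{remark}
Take $N=2$, $\sigma_1=\sigma_2=-1$, $a_1=a_2=a$, and $k_1=-k_2=k\neq0$. The speeds are given by
\[
c^2=k^2+a^2+\tfrac14\kappa^2\pm\sqrt{a^4+k^2(4a^2+\kappa^2)}.
\]
Hence $\gamma(\kappa)>0$ exactly when $\kappa\neq0$ and $4k^2-8a^2<\kappa^2<4k^2$. All of these plane waves are unstable, but only those with $k^2<2a^2$ carry a rogue wave. At the threshold $k^2=2a^2$ the unstable band reaches $\kappa=0$, and yet there is no rogue wave. The growth rate must be linear in $|\kappa|$.
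\end{remark}

The theorem is proved in the next two subsections.

\subsection{Eigenfunctions near the poles of $\Lambda$}

Consider a rogue wave, fix one of the times $t_n$, and evaluate all functions at $t=t_n$. Let $\mu(x,z)$ be the first component of $e^{-i(zx-\Omega(z)t_n)}\Psi(x,t_n,z)$, and let $\nu_1,\dots,\nu_N$ be its last $N$ components. For both systems,
\begin{equation}\label{nu}
\nu_j'=-iz\nu_j+i\bar q_j\mu,
\end{equation}
and (\ref{asym}) gives
\begin{equation}\label{limits}
\mu\to1,\qquad \nu_j-\frac{\bar q_j^0}{z-k_j}\to0\qquad\text{as }x\to\pm\infty.
\end{equation}
For VNLS we have in addition
\begin{equation}\label{mu}
\mu'=i(\Lambda(z)-z)\mu+i\sum_j\sigma_jq_j\nu_j .
\end{equation}
We shall use the elementary fact that a bounded solution of $f'=ibf+g$ on $\R$, with a constant $b\notin\R$, satisfies
\begin{equation}\label{elem}
\sup|f|\le\sup|g|/|\Im b|.
\end{equation}

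\begin{lemma}\label{l-poles}
For every $x$, the following properties hold:
\begin{enumerate}
\item $\mu$ and $\nu_l$ are holomorphic at $z=\infty$, with values $1$ and $0$;
\item $\mu$ is holomorphic at $z=k_j$, with value $q_j/q_j^0$;
\item $\nu_l$ has at most a simple pole at $z=k_j$, with residue $\delta_{lj}\bar q_j^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\lambda\to\infty$, one root tends to $\infty$ and one root tends to each $k_j$. In Lemma \ref{l-wedge}, we take $b=1$ for the first root and $b=(z-k_j)/a_j$ for the root $z$ near $k_j$. Then $T_b\to I$. It follows that
\begin{equation}\label{bounded}
(\mu,\nu)\ \text{is bounded near }z=\infty,\qquad (z-k_j)(\mu,\nu)\ \text{is bounded near }z=k_j,
\end{equation}
uniformly in $x$.

Let $z=iy$ with $y\to+\infty$. By (\ref{nu}) and (\ref{elem}), $\nu=\mathcal O(1/y)$. Then $\mu'=\mathcal O(1/y)$ by (\ref{mu}), so that $\mu(x,\infty)$ is independent of $x$. It is the mean of $\mu(x,\cdot)$ over a large circle. By (\ref{limits}) and dominated convergence, it equals $1$.

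Let $z=k_j+iy$ with $y\to0$. Then $|\Im(\Lambda(z)-z)|\to\infty$, and (\ref{mu}) and (\ref{elem}) give $(z-k_j)\mu\to0$. Thus $\mu$ is holomorphic at $k_j$. By (\ref{nu}), the residue $R_l(x)$ of $\nu_l$ solves $R_l'=-ik_jR_l$, as does $\bar q_j^0$. Integration of (\ref{limits}) over a small circle shows that $R_l-\delta_{lj}\bar q_j^0\to0$ as $x\to\infty$, which proves (3). Finally, the residue of (\ref{mu}) at $k_j$ yields $a_j^2\mu(x,k_j)=q_j\bar q_j^0$, which proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{t-vnls}}\label{ss-proof}

Baseband instability gives a rogue wave by Lemma \ref{l-baseband} and Proposition \ref{p-exist}. Conversely, assume that all zeros of $\Lambda'$ are real and that a rogue wave exists.

At $t=t_n$, the functions $\mu(x,z)\overline{\mu(x,\bar z)}$ and $\nu_j(x,z)\overline{\mu(x,\bar z)}$ are entries of $Q$. By Proposition \ref{p-remove} and Lemma \ref{l-poles}, the first is holomorphic on the whole sphere and equals $1$ at infinity. The second vanishes at infinity, and its only singularity is at most a simple pole at $k_j$, with residue $\bar q_j$. Liouville's theorem gives
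\[
\mu(x,z)\overline{\mu(x,\bar z)}=1,\qquad \nu_j(x,z)\overline{\mu(x,\bar z)}=\frac{\bar q_j}{z-k_j}.
\]
Hence $\nu_j=\mu\bar q_j/(z-k_j)$. Equation (\ref{nu}) becomes $(\mu\bar q_j)'=-ik_j\mu\bar q_j$, and (\ref{limits}) gives $\mu\bar q_j=\bar q_j^0$. In particular, $\mu$ does not depend on $z$. Therefore $\mu=1$ and $q(\cdot,t_n)=q^0(\cdot,t_n)$.

Since $q$ is bounded on bounded time intervals, the function $\|q-q^0\|_{L^2}^2$ satisfies a linear Gronwall inequality. Thus $q=q^0$ for all $t$, contrary to Definition \ref{def}. The particular cases follow from Lemma \ref{l-H}. \qed

\section{Long-wave--short-wave resonance (LWSW)}\label{s-lwsw}

\begin{theorem}\label{t-lwsw}
A plane wave (\ref{pw}) of LWSW carries a rogue wave if and only if it has baseband instability, that is, if and only if $4k^3+27a^2>0$.
\end{theorem}

\begin{remark}
The remaining plane waves are unstable as well. For $k<0$ and $\kappa=2k$, the speeds solve $c^2(c-2k)+a^2=0$, which has only one real root.
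\end{remark}

\begin{proof}[Proof of Theorem \ref{t-lwsw}]
The cubic $(z-k)^2\Lambda'(z)=z(z-k)^2+a^2$ has a non-real zero exactly when $4k^3+27a^2>0$. In this case Proposition \ref{p-exist} applies. Assume now that all zeros are real and that a rogue wave exists. Proposition \ref{p-remove} applies by Lemma \ref{l-H}. We first show that Lemma \ref{l-poles} remains true. Equation (\ref{mu}) is replaced by
\begin{equation}\label{mu2}
-\tfrac12\mu''-iz\mu'+\Big(\frac{a^2}{z-k}-u+u_0\Big)\mu=q\nu .
\end{equation}

As $\lambda\to\infty$, two roots tend to $\infty$ and one tends to $k$. In Lemma \ref{l-wedge}, we take $b=1$ for the first two and $b=(z-k)/a$ for the third. The first and third rows of $T_b$ are then bounded. By (\ref{orth}),
\[
T_b^{-1}W_nT_b=\diag\Big(\frac1{b_l^2\Lambda'(z_l)}\Big)\,T_b^TJW_nT_b .
\]
The diagonal factor is bounded, and the second row and column of $JW_n$ vanish. Hence $\beta$ is bounded, and (\ref{bounded}) follows.

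As before, (\ref{nu}) gives $\nu(x,\infty)=0$. Dividing (\ref{mu2}) by $z$ and letting $z\to\infty$ in the sense of distributions, we find that $\mu(x,\infty)$ is constant. It equals $1$ by (\ref{limits}).

Near $z=k$, we write (\ref{mu2}) as
\[
\big(-i\partial_x+z-\sqrt{2\lambda}\big)\big(-i\partial_x+z+\sqrt{2\lambda}\big)\mu=2(u\mu+q\nu).
\]
For $z=k+iy$ with $y\to0$, we have $|\Im\sqrt{2\lambda}|\to\infty$. For each $z$, both $\mu$ and $\mu'$ are bounded in $x$ by (\ref{asym}). Two applications of (\ref{elem}) therefore give $(z-k)\mu\to0$. The residue of $\nu$ is $\bar q^0$ as before, and the residue of (\ref{mu2}) gives $\mu(x,k)=q/q^0$. This establishes Lemma \ref{l-poles} for LWSW.

The argument of Section \ref{ss-proof} now gives $\mu=1$, $\nu=\bar q^0/(z-k)$, and $q=q^0$ at $t=t_n$. By (\ref{mu2}), also $u=u_0$ at this time.

It remains to prove uniqueness. Put $q=q^0(1+v)$, $\tilde u=u-u_0$, and $\varrho=|1+v|^2-1$. Then
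\[
i(v_t+kv_x)+\tfrac12v_{xx}+\tilde u(1+v)=0,\qquad \tilde u_t+a^2\varrho_x=0.
\]
The quantity
\[
\int_\R\Big(\tfrac12|v_x|^2+k\Im(\bar vv_x)-\tilde u\varrho\Big)dx
\]
is conserved, and it vanishes at $t_n$. On a bounded time interval $v$ is bounded, and so $\|v_x\|_{L^2}^2\le CE$, where $E=\|v\|_{L^2}^2+\|\tilde u\|_{L^2}^2$. The equations give $|E'|\le C(E+\|v_x\|^2_{L^2})\le C'E$. Thus $E=0$ for all $t$, which is a contradiction.
\end{proof}

\section{Non-integrable couplings}\label{s-nonint}

Consider the system
\begin{equation}\label{general}
i\partial_tq_j+\tfrac12\partial_x^2q_j+f_j(|q_1|^2,\dots,|q_N|^2)\,q_j=0,
\end{equation}
with arbitrary smooth real functions $f_j$. Its plane waves are given by (\ref{pw}), with $u_0$ replaced by $f_j(a_1^2,\dots,a_N^2)$ in the formula for $\omega_j$.

Where no $q_j$ vanishes, the variables $\rho_j=|q_j|^2$ and $v_j=\partial_x\arg q_j$ satisfy
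\[
\partial_t\rho_j+\partial_x(\rho_jv_j)=0,\qquad
\partial_tv_j+\partial_x\Big(\frac{v_j^2}2-f_j(\rho)-\frac{\partial_x^2\sqrt{\rho_j}}{2\sqrt{\rho_j}}\Big)=0 .
\]
The deviation $w=(\rho_j-a_j^2,\,v_j-k_j)_{1\leq j\leq N}$ therefore solves
\begin{equation}\label{hydro}
w_t+\mathcal Aw_x=\partial_x\mathcal N(w,w_x,w_{xx}).
\end{equation}
Here $\mathcal A$ is a constant real matrix. The function $\mathcal N$ is smooth near the origin and vanishes there, and its linear part depends only on $w_{xx}$. The speeds $c$ of the linearized equation are the eigenvalues of $\mathcal A+\mathcal O(\kappa^2)$. Hence baseband instability means that $\mathcal A$ has a non-real eigenvalue.

We write $g\in\mathcal S^{-s}$ if $g$ is smooth outside a disc of the $(x,t)$-plane and, for every $p\geq0$, its derivatives of order $p$ are $\mathcal O(r^{-s-p})$.

\begin{theorem}\label{t-nonint}
Consider a plane wave of (\ref{general}) without baseband instability. If a solution satisfies $w\in\mathcal S^{-s}$ for some $s>0$, then $w\in\mathcal S^{-s}$ for all $s>0$. In particular, the plane wave is the only solution of the form $q_j=q_j^0(1+P_j/D)$, where $P_j$ and $D$ are polynomials in $(x,t)$, $\deg P_j<\deg D$, and the leading homogeneous part of $D$ vanishes in $\R^2$ only at the origin.
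\end{theorem}

\begin{proof}
We first claim that, for real $c$ and positive $s$ and $s'$,
\begin{equation}\label{transp}
g\in\mathcal S^{-s}\ \text{ and }\ (\partial_t+c\partial_x)g\in\mathcal S^{-1-s'}\quad\Longrightarrow\quad g\in\mathcal S^{-s'}.
\end{equation}
From a point at distance $r$ from the origin, follow the half-line with direction $\pm(c,1)$ along which this distance increases. After a length $\ell$, the distance is at least $(r^2+\ell^2)^{1/2}$. Since $g$ vanishes at infinity,
\[
|g|\le C\int_0^\infty(r^2+\ell^2)^{-(1+s')/2}d\ell=C'r^{-s'}.
\]
The same argument applies to the derivatives of $g$, and (\ref{transp}) follows.

If $w\in\mathcal S^{-s}$, then $\partial_x\mathcal N\in\mathcal S^{-1-s'}$ with $s'=s+\min(s,2)$. All eigenvalues of $\mathcal A$ are real, so $\mathcal A$ is upper triangular in a suitable real basis. We apply (\ref{transp}) to the components of (\ref{hydro}), starting from the last. At each stage, the $x$-derivatives of the components already treated belong to $\mathcal S^{-1-s'}$. Thus $w\in\mathcal S^{-s'}$, and iteration proves the first assertion.

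For a solution of the stated form, $w$ is rational and belongs to $\mathcal S^{-1}$. It decays faster than any power along every ray, so it vanishes identically. Then $q_j/q_j^0$ is independent of $x$ and tends to $1$ as $|x|\to\infty$. Hence $q=q^0$.
\end{proof}

\begin{remark}
By Remark \ref{r-decay}, Theorems \ref{t-vnls} and \ref{t-nonint} can be combined. For VNLS under {\rm(H)} and without baseband instability, a solution in the class (\ref{class}) with $w\in\mathcal S^{-s}$ is the plane wave, however small $s>0$ is.
\end{remark}

\section{Conclusion}\label{s-concl}

For VNLS under condition (H) and for LWSW, a plane wave carries a rogue wave exactly when its spectral curve has a non-real branch point. In the passband regime, every other solution stays at a positive distance from the plane wave for all large positive times or for all large negative times.

Three questions remain open. The first is whether (H) can be dropped for mixed signs and $N\ge3$. In the excluded cases the order $\rho$ in (\ref{g}) is too large for the rays on which we control $Q$. The second is whether the $L^1$ distance can be replaced by an $L^2$ distance, for which Lemma \ref{l-lev} is not available. The third is whether a non-integrable system (\ref{general}) without baseband instability can have a rogue wave that decays faster than every power, a possibility which Theorem \ref{t-nonint} does not exclude.

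\appendix

\section{Verification of the rational solution}\label{app}

We prove Proposition \ref{p-exist}. Fix $j$ and omit this index. Write
\[
q=q^0g/\tau,\qquad g=\tau+h,\qquad h=i(\alpha\bar X+\bar\alpha X)-|\alpha|^2,\qquad \partial=\partial_t+k\partial_x.
\]
Then $\partial X=1/\alpha$ and $\alpha-\bar\alpha=2i\eta|\alpha|^2$. With $u=u_0+\partial_x^2\log\tau$, equation (\ref{sch}) is equivalent to
\[
i(\tau\,\partial g-g\,\partial\tau)+\tfrac12(g_{xx}\tau-2g_x\tau_x+g\tau_{xx})=0 .
\]
With $s=\alpha/\bar\alpha+\bar\alpha/\alpha$, the two terms are
\begin{align*}
i(\tau\,\partial g-g\,\partial\tau)&=X^2+\bar X^2+i(\alpha X+\bar\alpha\bar X)-\frac s{4\eta^2},\\
\tfrac12(g_{xx}\tau-2g_x\tau_x+g\tau_{xx})&=-X^2-\bar X^2-i(\alpha X+\bar\alpha\bar X)+\frac1{2\eta^2}-|\alpha|^2 .
\end{align*}
Their sum vanishes because $2-s=4\eta^2|\alpha|^2$.

Next, put $K=\bar X^2-1/(4\eta^2)$. Using $4\eta^2|\alpha|^4=2|\alpha|^2-\alpha^2-\bar\alpha^2$, we find
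\[
|q|^2-a^2=\frac{2\Re(a^2\alpha^2K)}{\tau^2},\qquad
\partial_x^2\log\tau=-\frac{2\Re K}{\tau^2},\qquad
\partial_x\partial_t\log\tau=\frac{2\Re(z_0K)}{\tau^2}.
\]
For VNLS, the condition $\Lambda'(z_0)=0$ reads $\sum\sigma_ja_j^2\alpha_j^2=-1$, and (\ref{vnls}) follows. For LWSW it reads $a^2\alpha^2=-z_0$, so that $|q|^2-a^2=-\partial_x\partial_t\log\tau$, and (\ref{lwsw}) follows.

Finally, $q_j/q_j^0-1\in\mathcal S^{-1}$, while $|q_j|^2-a_j^2$ and $u-u_0$ belong to $\mathcal S^{-2}$. The solution is smooth and lies in the class (\ref{class}). Remark \ref{r-decay} applies with $\varepsilon=1$.

\end{document}
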